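\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newenvironment{proof}[1][]{\noindent{\bf Proof #1: }}{\hfill$\Box$\medskip}
\newcommand{\CC}{\mathbb C}\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\TT}{\mathbb T}
\newcommand{\cV}{\mathcal V}\newcommand{\cU}{\mathcal U}

\title{Winding obstructions to the amoeba formula for Toeplitz matrices on domains with flat faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\bf Abstract}\end{center}

\noindent A Laurent polynomial $f$ in $d\ge2$ variables and a domain $\Omega\subset\RR^d$ define Toeplitz matrices indexed by the lattice points of $L\Omega$. The amoeba formula is a proposed limit for their eigenvalue distributions as $L\to\infty$. It extends the one-variable theorem of Schmidt, Spitzer and Hirschman.

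\noindent We prove that the formula is false for generic symbols on cubes, on lattice polytopes, and on every domain whose boundary has a flat piece with rational normal. On such a domain:\\
1) For almost every $f$ with a fixed, large enough set of exponents, the determinants are exponentially smaller than predicted at almost every point of the predicted spectrum.\\
2) For the same symbols, no subsequence of the eigenvalue distributions converges to the predicted measure.\\
3) If $d=2$ and $f$ is any symbol whose range on the torus has positive area, the eigenvalues are not distributed like the values of $f$, except possibly for finitely many directions of the flat piece.

\noindent Behind these statements is an estimate on a single face: one nonzero winding number in the normal direction produces on the order of $L^{d-1}$ exponentially small singular values.

\tableofcontents

\section{Introduction}

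In one variable the eigenvalues of large banded Toeplitz matrices are well understood. If the symbol $f$ contains both positive and negative powers, Schmidt and Spitzer \cite{SS} found their limiting set and Hirschman \cite{Hir} found their limiting distribution (see also \cite{BG}). By Jensen's formula, the logarithmic potential of that distribution at $E\in\CC$ is the minimum, over $r>0$, of the mean of $\log|f-E|$ on the circle $|z|=r$. In several variables no general theorem of this kind is known, even on squares. The one-variable answer has a natural extension, however, in which circles are replaced by tori. In this paper we decide whether this extension is correct for typical symbols on cubes and polytopes. It is not, and the obstruction is carried by the faces.

Let $d\ge2$. A {\it domain} is a bounded set $\Omega\subset\RR^d$ with nonempty interior whose boundary has measure zero. Put $\Lambda_L=L\Omega\cap\ZZ^d$ and $N_L=\#\Lambda_L$. For a Laurent polynomial $g=\sum_s a_sz^s$ set
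\[
T_L(g)=(a_{m-m'})_{m,m'\in\Lambda_L},\qquad D_L(g)=\frac1{N_L}\log|\det T_L(g)|.
\]
When $\Omega$ is a cube these are the usual multilevel Toeplitz matrices. Given a symbol $f$, we write $\rho_L$ for the normalized counting measure of the eigenvalues of $T_L(f)$. Its logarithmic potential is $E\mapsto D_L(f-E)$.

{\bf The amoeba formula:} Let $\TT^d=(\RR/2\pi\ZZ)^d$, with Haar probability measure $d\theta$. For $\mu\in\RR^d$ put $g_\mu(\theta)=g(e^{\mu+i\theta})$. The Ronkin function of $g$ and its infimum are
\[
R_g(\mu)=\int_{\TT^d}\log|g_\mu|\,d\theta,\qquad \Phi(g)=\inf_\mu R_g(\mu).
\]
Call $f$ {\it admissible} if $0$ is an interior point of its Newton polytope. Then $E\mapsto\Phi(f-E)$ is the potential of a compactly supported probability measure $\omega_f$. The {\it amoeba formula} is the statement
\begin{equation}\label{amoeba}
\rho_L\longrightarrow\omega_f\qquad(L\to\infty).
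\end{equation}
It was proposed by Wang, Song and Wang \cite{WSW} as the density of states of non-Hermitian lattice models with open boundaries. They obtain $D_L(g)\to\Phi(g)$ from Szeg\H o's limit theorem when some $g_\mu$ is nowhere zero and null-homotopic. This is the case of a {\it central hole} in the amoeba of $g$. They conjecture the same limit without a central hole, for generic shapes or in the presence of weak disorder.

To state our results we need the following notions.

\begin{definition}
Let $n\in\ZZ^d$ be a primitive vector.
\begin{itemize}
\item The domain $\Omega$ has a {\it flat face with normal $n$} if there is an open ball $B$, with centre $b$, such that $\Omega\cap B$ is $\{x\in B:\langle x-b,n\rangle>0\}$ or $\{x\in B:\langle x-b,n\rangle\ge0\}$.
\item An {\it $n$-circle} is a loop $t\mapsto\theta+tn$, $t\in\RR/2\pi\ZZ$, in $\TT^d$.
\item A continuous map $\TT^d\to\CC$ is {\it $n$-balanced} if it has winding number zero along every $n$-circle on which it does not vanish.
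\end{itemize}
\end{definition}

{\bf The obstruction carried by a face:} One always has $\limsup D_L(g)\le R_g(\mu)$. We show in Theorem \ref{thm:face} that the inequality is strict if $\Omega$ has a flat face with normal $n$ and $g_\mu$ is not $n$-balanced. At a minimum of $R_g$ the winding numbers along the $n$-circles vanish only on average, whereas a flat face requires each of them to vanish. The second half of the paper shows that, outside a null set of symbols, this requirement can be met only in the presence of a central hole. Our main theorem follows.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and let $S\subset\ZZ^d$ be a finite set containing $\{-d-3,\dots,d+3\}^d$. For Lebesgue almost every $f\in\CC^S$ the following holds on every domain $\Omega$ with a flat face.
\begin{enumerate}
\item For $\omega_f$-almost every $E$,
\[
\limsup_{L\to\infty}D_L(f-E)<\Phi(f-E).
\]
\item The second moments satisfy
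\begin{equation}\label{moment}
\limsup_{L\to\infty}\int|\lambda|^2\,d\rho_L(\lambda)<\int|\lambda|^2\,d\omega_f(\lambda).
\end{equation}
In particular no subsequence of $(\rho_L)$ converges weakly to $\omega_f$.
\end{enumerate}
For a given $\Omega$ with a flat face, \eqref{moment} holds on a dense open subset of $\CC^S$.
\end{theorem}

{\bf Symbols whose range has positive area:} Let $\beta_f$ be the distribution of the values of $f$ on the unit torus. It is the limit for periodic boundary conditions, and it equals $\omega_f$ for admissible symbols with $f(z^{-1})=f(z)$. In the plane we can compare $\rho_L$ with $\beta_f$ without any genericity assumption.

\begin{theorem}\label{thm:plane}
Let $d=2$, and suppose that the image of the unit torus under $f=\sum a_sz^s$ has positive area. There is a finite set $F$ of primitive vectors such that, on every domain with a flat face whose normal is not in $F$,
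\[
\limsup_{L\to\infty}\int|\lambda|^2\,d\rho_L(\lambda)<\sum_s|a_s|^2=\int|\lambda|^2\,d\beta_f(\lambda).
\]
\end{theorem}

We do not identify the limit of $\rho_L$ on a polytope, and we do not prove that it exists. Our method also says nothing about strictly convex domains or about faces with irrational normal. For those shapes \eqref{amoeba} may well be true, and this part of the conjecture of \cite{WSW} is not decided here.

The influence of the shape was discovered in the physics literature. Zhang, Yang and Fang \cite{ZYF} related it to the area of the spectrum and to winding numbers normal to an edge. Theorem \ref{thm:plane} is a rigorous spectral form of their geometry-dependent skin effect. Xiong, Xing and Hu \cite{XXH}, and Zhang, Shu and Sun \cite{ZSS}, proposed shape-dependent theories for polygons, supported by solvable models, formal arguments and numerical computation. The possibility that \eqref{amoeba} fails on polygons is therefore not new. What we add is a proof, valid for generic symbols and in all dimensions. We know of no earlier proof even for an open set of symbols. The ingredients of our face estimate are classical: reduction of a half-space operator to a family of half-line operators \cite{DH,BS}, exponentially accurate pseudomodes produced by a winding number \cite{RT}, and the existence of many polynomials exponentially concentrated on an arc \cite{Sle}.

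\section{Toeplitz determinants via Ronkin functions}

Fix a finite set $S\subset\ZZ^d$ that contains $0$ and whose convex hull has $0$ in its interior. Let $\cV=\CC^S$ be the space of Laurent polynomials with exponents in $S$. The admissible symbols form an open subset of full measure, stable under $g\mapsto g-E$. A {\it minimizer} of $g$ is a point where $R_g$ attains its infimum.

\subsection{Preliminaries on Ronkin functions}\label{sec:ronkin}

{\bf Convexity and continuity:} For $g\ne0$ the function $R_g$ is convex, and $R_g(\mu)\ge\log|a_v|+\langle v,\mu\rangle$ for each vertex $v$ of the Newton polytope \cite{PR}. The Mahler measure of polynomials of bounded degree is continuous in the coefficients \cite{Boyd}, so $R_g(\mu)$ is continuous in $(g,\mu)$. If $g$ is admissible, $R_g$ tends to $+\infty$ at infinity. Hence minimizers exist and, by convexity, $\Phi$ is continuous on the admissible symbols.

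{\bf Mean winding numbers:} Let $e_j$ be a vector of the standard basis. Suppose that $g_\mu$ has no zero on almost every $e_j$-circle. Then $\partial R_g/\partial\mu_j$ exists at $\mu$ and is the mean of the winding numbers along these circles. Indeed, by Jensen's formula the mean of $\log|g_\mu|$ on one circle is a piecewise linear function of $\mu_j$ whose slope is the winding number. These slopes are bounded in terms of $S$, so dominated convergence applies. In particular, {\it the mean winding number is zero at a minimizer.}

{\bf Central holes:} Put
\[
\cU=\{g\in\cV:\ g_\mu\text{ is nowhere zero and null-homotopic for some }\mu\}.
\]
This set is open. It is also semialgebraic. The pairs $(g,e^\mu)$ with $g_\mu$ nowhere zero form a semialgebraic set, on which the homotopy class of $g_\mu$ is locally constant, and $\cU$ is the projection of a union of components of that set. If $g\in\cU$ and $\mu$ is as in the definition, then $\mu$ is a critical point of $R_{g'}$ for all $g'$ near $g$. Thus $\Phi(g')=\operatorname{Re}\int\log g'_\mu\,d\theta$, and $\Phi$ is pluriharmonic on $\cU$.

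{\bf The measure $\omega_f$:} Let $f$ be admissible. The function $(E,\zeta)\mapsto R_{f-E}(\operatorname{Re}\zeta)$ is plurisubharmonic and does not depend on $\operatorname{Im}\zeta$. Kiselman's minimum principle \cite{Kis} says that the infimum over $\zeta$ of such a function is subharmonic in $E$. For large $|E|$ we have $f-E\in\cU$ with $\mu=0$, so $\Phi(f-E)$ is harmonic there and equals $\log|E|+o(1)$. Therefore
\[
\Phi(f-E)=\int\log|E-\lambda|\,d\omega_f(\lambda)
\]
for a compactly supported probability measure $\omega_f$. This measure has no atoms, because its potential is finite. It gives no mass to $\{E:f-E\in\cU\}$.

\subsection{Determinants, singular values and second moments}

Write $g^\mu(z)=g(e^\mu z)$. The matrix $T_L(g^\mu)$ is the conjugate of $T_L(g)$ by $\operatorname{diag}(e^{\langle\mu,m\rangle})$, so the two have the same determinant.

\begin{lemma}\label{lem:det}
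Let $g\ne0$, $\mu\in\RR^d$, $\delta\ge0$ and $\gamma>0$. Suppose that for all large $L$ at least $\delta L^{d-1}$ singular values of $T_L(g^\mu)$ are at most $e^{-\gamma L}$. Then
\[
\limsup_{L\to\infty}D_L(g)\le R_g(\mu)-\frac{\delta\gamma}{\operatorname{vol}\Omega}.
\]
In particular, taking $\delta=0$, one always has $\limsup D_L(g)\le R_g(\mu)$.
\end{lemma}

\begin{proof}
Let $T=T_L(g^\mu)$. Fix an integer $k\ge0$. The diagonal entry of $(T^*T)^k$ at a site equals $\int|g_\mu|^{2k}d\theta$, unless the site lies within a bounded distance of $\ZZ^d\setminus\Lambda_L$. There are $o(N_L)$ such sites, because $\partial\Omega$ is a compact null set. The norms $\|T\|$ are bounded, so polynomial approximation gives, for each $t>0$,
\[
\frac1{2N_L}\operatorname{tr}\log(T^*T+t)\longrightarrow\frac12\int\log(|g_\mu|^2+t)\,d\theta.
\]
Every singular value satisfies $\log\sigma\le\frac12\log(\sigma^2+t)$. One that is at most $e^{-\gamma L}$ satisfies $\log\sigma\le\frac12\log(\sigma^2+t)-\frac12\log t-\gamma L$. Use the second bound for $\lceil\delta L^{d-1}\rceil$ singular values and the first for the others. Since $N_L\sim L^d\operatorname{vol}\Omega$,
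\[
\limsup D_L(g)\le\frac12\int\log(|g_\mu|^2+t)\,d\theta-\frac{\delta\gamma}{\operatorname{vol}\Omega}.
\]
Now let $t$ decrease to $0$.
\end{proof}

\begin{lemma}\label{lem:moment}
Let $\omega$ be a compactly supported probability measure on $\CC$ with potential $\varphi$. Suppose that $\limsup D_L(f-E)\le\varphi(E)$ for all $E$, and that $\limsup D_L(f-E)\le\varphi(E)-c$ on some disc, with $c>0$. Then
\[
\limsup\int|\lambda|^2d\rho_L<\int|\lambda|^2d\omega.
\]
\end{lemma}

\begin{proof}
The spectra of the matrices $T_L(f)$ are uniformly bounded. Choose $r$ so that $\{|E|<r\}$ contains them, the support of $\omega$ and the given disc. For $|\lambda|<r$,
\[
\int_{|E|<r}\log|E-\lambda|\,dA(E)=\pi r^2\log r-\frac{\pi r^2}2+\frac\pi2|\lambda|^2,
\]
where $dA$ is area measure. Hence
\[
\frac\pi2\Big(\int|\lambda|^2d\rho_L-\int|\lambda|^2d\omega\Big)=\int_{|E|<r}\big(D_L(f-E)-\varphi(E)\big)\,dA(E).
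\]
The functions $D_L(f-E)$ are uniformly bounded above on $\{|E|<r\}$, so Fatou's lemma gives the result.
\end{proof}

\section{The winding obstruction on a flat face}

In this section $\Omega$ has a flat face with normal $n$.

\subsection{Exponentially small singular values}

\begin{proposition}\label{prop:small}
Suppose that the restriction of $g\in\cV$ to the unit torus is not $n$-balanced. There are $\delta,\gamma>0$ and a neighbourhood $W$ of $g$ in $\cV$ with the following property. For all large $L$ and all $g'\in W$, at least $\delta L^{d-1}$ singular values of $T_L(g')$ are at most $e^{-\gamma L}$.
\end{proposition}

\begin{proof}
{\bf A. Coordinates.} Apply an element of $GL_d(\ZZ)$ that turns $\langle m,n\rangle$ into the last coordinate of $m$. Translate $\Lambda_L$ by a lattice vector, which does not change the matrix. We obtain $\beta>0$ such that, for large $L$,
\begin{equation}\label{patch}
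\Lambda_L\cap[-\beta L,\beta L]^d=\ZZ^d\cap\big([-\beta L,\beta L]^{d-1}\times[0,\beta L]\big).
\end{equation}
Write $z=(x,w)$ with $x=(x_1,\dots,x_{d-1})$. By hypothesis there is a point $x^0$ of the unit $(d-1)$-torus such that $g(x^0,\cdot)$ has no zero on $|w|=1$ and has winding number $\kappa\ne0$. The adjoint of $T_L(g)$ is the Toeplitz matrix of the symbol that equals $\bar g$ on the unit torus, and it has the same singular values. We may therefore assume $\kappa<0$.

Identify vectors with Laurent polynomials, normed in $L^2$ of the unit torus. Then $T_L(g)v$ is the part of $gv$ with exponents in $\Lambda_L$. Let $P_+$ be the projection onto the nonnegative powers of $w$. Below, $C\ge1$ denotes constants independent of $L$ and of the integers $M,J\ge1$. All constants can be kept fixed when $g$ is replaced by a symbol in a small neighbourhood $W$, so we write the argument for $g$.

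{\bf B. Null vectors on the half-line.} For $r\in(0,\frac14)$ small, $w^{-\kappa}g$ has a bounded holomorphic logarithm on
\[
\{|x_j-x^0_j|<3r\text{ for all }j\}\times\{1-3r<|w|<1+3r\}.
\]
Split its Laurent series in $w$ as $\ell_++\ell_-$, where $\ell_+$ contains the powers $\ge1$. The function $u=e^{-\ell_+}$ is holomorphic and bounded on $\{|x_j-x_j^0|\le2r,\ |w|\le1+2r\}$, and $u(x,0)=1$. The product $gu=w^\kappa e^{\ell_-}$ contains only negative powers of $w$. Thus $P_+(gu)(x,\cdot)=0$ for each $x$ in
\[
I=\{x:\ |x_j|=1,\ |x_j-x_j^0|\le r\text{ for all }j\}.
\]
Let $u_J$ be the Taylor polynomial of $u$ at $(x^0,0)$, of degree $<J$ in each variable. Its coefficient of $w^0$ is $1$. By Cauchy's estimates there is $\vartheta<1$ such that $|u-u_J|\le C\vartheta^J$ for $x\in I$, $|w|=1$, and $|u_J|\le C^J$ on the unit torus. Taking norms in the variable $w$ alone, we get
\begin{equation}\label{residual}
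\|P_+(gu_J)(x,\cdot)\|\le
\begin{cases}C\vartheta^J&\text{for }x\in I,\\ C^J&\text{for every }x\text{ in the unit torus}.\end{cases}
\end{equation}

{\bf C. Localization in $I$.} Put $p(x)=\prod_j(x_j+x^0_j)/2$, and define $\alpha>0$ by $e^{-2\alpha}=1-r^2/4$. On the unit torus $|p|\le e^{-\alpha}$ outside $I$. Also $|p|\ge e^{-\alpha/2}$ on some product of arcs $I_0$ around $x^0$.

Let $q(x)$ be a polynomial of degree $<J$ in each variable, and set $h=p^Mq$. Bernstein's lemma \cite[Theorem 5.5.7]{Ran} bounds a one-variable polynomial of degree $<J$ on the circle by $C^J$ times its supremum on a fixed arc. Applying it in each variable gives $\|q\|_\infty\le C^J\sup_{I_0}|q|$. Hence
\[
\|q\|_\infty\le C^Je^{\alpha M/2}\|h\|_\infty\le C^Je^{\alpha M/2}(M+J)^d\|h\|,
\]
where the last step uses that $h$ has at most $(M+J)^{d-1}$ coefficients. It follows that
\begin{equation}\label{tail}
|h(x)|\le C^J(M+J)^de^{-\alpha M/2}\|h\|\qquad\text{for }x\text{ in the unit torus, }x\notin I.
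\end{equation}

{\bf D. The test vectors.} Let $v=hu_J$. Its coefficient of $w^0$ is $h$, so $\|v\|\ge\|h\|$ and the linear map $q\mapsto v$ is injective. Since $h$ does not depend on $w$, we have $P_+(gv)=hP_+(gu_J)$. By \eqref{residual} and \eqref{tail},
\begin{equation}\label{final}
\|P_+(gv)\|\le\big(C\vartheta^J+C^J(M+J)^de^{-\alpha M/2}\big)\|v\|.
\end{equation}
With $C$ as in \eqref{final}, choose $\eta\in(0,1)$ such that $C^\eta\le e^{\alpha/4}$. Take $M=\lfloor\beta L/4\rfloor$ and $J=\lfloor\eta M\rfloor$.

The exponents of $v$ lie in $[0,3\beta L/4]^d$, and for large $L$ those of $gv$ lie in $[-\beta L,\beta L]^d$. By \eqref{patch}, $v$ is supported in $\Lambda_L$ and $T_L(g)v=P_+(gv)$. So there is $\gamma>0$ such that, for large $L$, $\|T_L(g)v\|\le e^{-\gamma L}\|v\|$ on a space of dimension $J^{d-1}\ge\delta L^{d-1}$. The min-max principle finishes the proof.
\end{proof}

\subsection{The determinant inequality}

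\begin{theorem}\label{thm:face}
Suppose that $g_\mu$ is not $n$-balanced. There is $c>0$ such that, for all $g'$ near $g$ in $\cV$,
\[
\limsup_{L\to\infty}D_L(g')\le R_{g'}(\mu)-c.
\]
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:small} to $g^\mu$, and then Lemma \ref{lem:det}.
\end{proof}

\begin{corollary}\label{cor:criterion}
Let $f$ be admissible. Suppose that, for some $E_0$ and some minimizer $\mu$ of $f-E_0$, the map $(f-E_0)_\mu$ is not $n$-balanced. Then \eqref{moment} holds for $f$ and for all symbols near $f$ in $\cV$.
\end{corollary}

\begin{proof}
Let $c$ be given by Theorem \ref{thm:face} for $g=f-E_0$. By continuity, $R_{f'-E}(\mu)\le\Phi(f'-E)+c/2$ for $(f',E)$ near $(f,E_0)$. Thus $\limsup D_L(f'-E)\le\Phi(f'-E)-c/2$ on a disc around $E_0$. By Lemma \ref{lem:det}, $\limsup D_L(f'-E)\le\Phi(f'-E)$ for every $E$. Apply Lemma \ref{lem:moment}.
\end{proof}

\begin{remark}
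Only a neighbourhood of one face was used. Let $V_L$ be uniformly bounded diagonal matrices with $\sum_m|V_L(m)|=o(N_L)$, whose entries are exponentially small in $L$ on the ball $LB$ that defines the face. These matrices commute with the conjugation by $e^{\langle\mu,m\rangle}$. They do not affect the limit of the traces in Lemma \ref{lem:det}, and they add an exponentially small term to \eqref{final}. So Theorems \ref{thm:face}, \ref{thm:main} and \ref{thm:plane} also hold for $T_L+V_L$. In particular, bounded disorder confined to a bounded distance from the faces of codimension at least two of a lattice polytope cannot restore \eqref{amoeba}.
\end{remark}

\subsection{Examples}

\begin{example}
Let $f$ be admissible with $f(z^{-1})=f(z)$. Then $R_{f-E}$ is even and convex, so $0$ is a minimizer for every $E$, and $\omega_f=\beta_f$. Hence \eqref{amoeba} fails as soon as the image under $f$ of one $n$-circle winds around some point.
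\end{example}

\begin{example}
The following symbol is of the kind studied in \cite{ZYF}:
\[
f=x+x^{-1}+i(xy+x^{-1}y^{-1}).
\]
\begin{itemize}
\item On the circle $x=e^{it}$, $y=i$ we have $f=2e^{-it}$. So \eqref{amoeba} fails on the square, for $f$ and for all nearby symbols in $\cV$.
\item On the open parallelogram spanned by $(1,0)$ and $(1,1)$, and for integer $L$, the eigenvalues are $2\cos(j\pi/L)+2i\cos(k\pi/L)$ with $1\le j,k<L$. There \eqref{amoeba} holds.
\end{itemize}
Thus the spectral distribution depends on the shape, and Theorem \ref{thm:main} cannot hold for all symbols.
\end{example}

\section{Balanced minimizers and central holes}\label{sec:generic}

In this section $S\supset\{-d-3,\dots,d+3\}^d$, and all dimensions are real. A subset of $\cV$ is {\it thin} if it lies in a countable union of semialgebraic sets of dimension less than $\dim\cV$.

We prove thinness by counting parameters. Suppose a condition asks that some configuration of points, taken from a semialgebraic family of dimension $k$, impose a constraint of codimension greater than $k$ on $g$. Then the condition defines a thin set. The codimensions come from the following fact, proved in Section \ref{appendix}: the $1$-jets of $g\in\cV$ at $d+3$ distinct points of $(\CC^*)^d$ can be prescribed freely, and so can its values at $2d+7$ distinct points.

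\subsection{Zeros on a torus}

A zero $p$ of $g_\mu$ is {\it regular} if $dg_\mu(p):\RR^d\to\CC$ is onto, and {\it degenerate} otherwise. The differential is given by the vector $(iz_j\partial_jg)_j\in\CC^d$. It has rank at most one when the real and imaginary parts of this vector are dependent, which is a condition of codimension $d-1$. So having a degenerate zero at a given point has codimension $d+1$.

Suppose $g_\mu(p)=0$ and $dg_\mu(p)\ne0$. After multiplying $g$ by a constant of modulus one, there are real analytic coordinates $(s,y)\in\RR\times\RR^{d-1}$ centred at $p$ in which
\begin{equation}\label{local}
g_\mu=s+i\big(h(y)+s\,k(s,y)\big),
\end{equation}
with $h$ and $k$ real analytic and real valued. We call $p$ {\it one-sided} if $h\ge0$ near $0$ or $h\le0$ near $0$. A one-sided zero is degenerate. When $d=2$, an isolated zero of the form \eqref{local} has local degree $0$ if it is one-sided, and $\pm1$ otherwise.

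\begin{lemma}\label{lem:count}
Outside a thin subset of $\cV$, the following statements hold for all $\mu$ and all primitive $n$.
\begin{enumerate}
\item The differential of $g_\mu$ is nonzero at each zero.
\item The map $g_\mu$ has at most $d$ degenerate zeros.
\item The map $g_\mu$ does not vanish identically on any $n$-circle.
\item For every $E\in\CC$, the map $(g-E)_\mu$ has at most $d+2$ degenerate zeros.
\end{enumerate}
\end{lemma}

\begin{proof}
We count parameters and conditions for the failure of each statement.
\begin{enumerate}
\item A point of $(\CC^*)^d$ has $2d$ parameters, and a vanishing $1$-jet is $2d+2$ conditions.
\item The vector $\mu$ and $d+1$ points of $\TT^d$ have $d+d(d+1)$ parameters, against $(d+1)^2$ conditions.
\item Fix $n$ and distinct $t_0,\dots,t_d\in\RR/2\pi\ZZ$. The pair $(\mu,\theta)$ has $2d$ parameters, and vanishing at the points $\theta+t_jn$ is $2d+2$ conditions.
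\item The data $E$, $\mu$ and $d+3$ points have $2+d+d(d+3)$ parameters, against $(d+3)(d+1)$ conditions.
\end{enumerate}
In each case the conditions outnumber the parameters.
\end{proof}

\subsection{Cancellation along circles}

\begin{lemma}\label{lem:cancel}
Outside a thin subset of $\cV$, the following holds for all primitive $n$. If $\mu$ is a minimizer of $g$ and $g_\mu$ is $n$-balanced, then $g_\mu$ has at most $d$ zeros, and they are all one-sided.
\end{lemma}

\begin{proof}
There are countably many $n$, so we fix one. We also assume the conclusions of Lemma \ref{lem:count}.

{\bf A. The case $d\ge3$.} Suppose that $g_\mu$ has a regular zero. The regular zeros form a submanifold $Z$ of codimension two. If $n$ were tangent to $Z$ along a nonempty open subset, then $Z$ would contain an arc of an $n$-circle. By analyticity $g_\mu$ would vanish on the whole circle, which is excluded. So there is $p\in Z$ with $dg_\mu(p)n\ne0$.

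Choose $n'\in\ZZ^d$ such that $dg_\mu(p)n$ and $dg_\mu(p)n'$ are independent over $\RR$. Let $\Pi:\TT^d\to\TT^{d-2}$ be the quotient by the $2$-torus tangent to $n$ and $n'$. Then $\Pi|_Z$ is a local diffeomorphism at $p$.

We claim that the $n$-circle through any $p'\in Z$ near $p$ contains a second zero. Otherwise, for small $s_0$, the map $(t,s)\mapsto g_\mu(p'+tn+sn')$ has exactly one zero on $(\RR/2\pi\ZZ)\times[-s_0,s_0]$, and this zero is regular. The winding numbers at $s=s_0$ and $s=-s_0$ then differ by $\pm1$, although $g_\mu$ is $n$-balanced. This proves the claim.

Since $d-2\ge1$, we can choose distinct torsion points $c_0,\dots,c_d\in\TT^{d-2}$ such that each $\Pi^{-1}(c_j)$ contains two distinct zeros on a common $n$-circle. There are countably many choices of $n'$ and of the $c_j$. For each choice, $\mu$ and these $d+1$ pairs have $d+3(d+1)$ parameters, while vanishing at the $2d+2$ points is $4(d+1)$ conditions. So $g$ lies in a thin set.

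Outside this set all zeros are degenerate, and there are at most $d$ of them. In \eqref{local} the function $h$ then has an isolated zero in $\RR^{d-1}$. Punctured balls in $\RR^{d-1}$ are connected, so the zero is one-sided.

{\bf B. The case $d=2$.} The zero set of $g_\mu$ is semialgebraic. It contains no arc, since an arc would consist of degenerate zeros. Hence it is finite. Choose coordinates $(\theta_1,\theta_2)$ in which $n=(0,1)$. Let $P$ be the set of zeros with nonzero local degree $\varepsilon_p=\pm1$, and suppose that $P$ is not empty.

The sum of the $\varepsilon_p$ on a vertical circle is the jump of the winding number across that circle, so it is zero. If $P$ has $k$ points and lies on exactly $\ell$ vertical circles, it follows that $k\ge2\ell$.

The winding number along the horizontal circles is an integer step function of $\theta_2$. Up to a common sign, its jumps are the $\varepsilon_p$, located at the points $\theta_2(p)$. Its mean is zero because $\mu$ is a minimizer. Therefore
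\begin{equation}\label{abel}
\sum_{p\in P}\varepsilon_p\,\theta_2(p)\equiv0\pmod{2\pi}.
\end{equation}
There are three cases.
\begin{itemize}
\item If $k-\ell=1$, then $P$ consists of two points of opposite degrees on one vertical circle. By \eqref{abel} they coincide, which is absurd.
\item If $k-\ell=2$, then $k\le4$. Taking \eqref{abel} into account, $\mu$ and $P$ have $2+\ell+k-1=2k-1$ parameters, against $2k$ conditions.
\item If $k-\ell\ge3$, we can select $k'\le6$ points of $P$ lying on $k'-3$ vertical circles. Together with $\mu$ they have $2k'-1$ parameters, against $2k'$ conditions.
\end{itemize}
So $P$ is empty outside a thin set. All zeros are then one-sided, hence degenerate, and there are at most two.
\end{proof}

\begin{proposition}\label{prop:dichotomy}
There is a thin set $\mathcal N\subset\cV$ with the following property. Let $g\notin\mathcal N\cup\cU$ be admissible. Then $g_\mu$ is not $n$-balanced, for every minimizer $\mu$ and every primitive $n$.
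\end{proposition}

\begin{proof}
Let $\mathcal N$ be the union of the thin sets of Lemmas \ref{lem:count} and \ref{lem:cancel} and of $\overline\cU\setminus\cU$. The last set is thin because $\cU$ is semialgebraic \cite[Proposition 2.8.13]{BCR}. Suppose that $g\notin\mathcal N$ and that $g_\mu$ is $n$-balanced at a minimizer $\mu$. It is enough to show that $g\in\overline\cU$.

By Lemma \ref{lem:cancel}, $g_\mu$ has at most $d$ zeros, all one-sided. Choose $q\in\cV$ by interpolation so that, in the normalization \eqref{local} at each zero $p$, we have $q_\mu(p)=i$ if $h\ge0$ and $q_\mu(p)=-i$ if $h\le0$. Let $\varepsilon>0$. A zero of $(g+\varepsilon q)_\mu$ near $p$ would satisfy $s=-\varepsilon\operatorname{Re}q_\mu$, and hence
\[
h=-\varepsilon\,(\operatorname{Im}q_\mu-k\operatorname{Re}q_\mu).
\]
On a neighbourhood of $p$ that does not depend on $\varepsilon$, the right side is nonzero and has the wrong sign. Outside these neighbourhoods $g_\mu$ is bounded away from zero. So $(g+\varepsilon q)_\mu$ is nowhere zero for all small $\varepsilon>0$.

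The winding number $w_j$ of $(g+\varepsilon q)_\mu$ along the $e_j$-circles does not depend on the circle or on $\varepsilon$. Letting $\varepsilon\to0$, we see that $g_\mu$ has winding number $w_j$ on every $e_j$-circle that misses its finitely many zeros. The mean winding number is zero at a minimizer, so $w_j=0$ for all $j$. Thus $g+\varepsilon q\in\cU$, and $g\in\overline\cU$.
\end{proof}

Together with Theorem \ref{thm:face}, this shows that $\limsup D_L(g)<\Phi(g)$ for almost every $g$ without a central hole, on every domain with a flat face.

\subsection{The measure $\omega_f$ does not charge curves}

For Hermitian symbols $\omega_f$ is carried by a line, and $f-E$ has a central hole for almost every $E$. We must rule out this kind of behaviour for generic symbols.

\begin{lemma}\label{lem:curves}
Let $f$ be admissible. Suppose that $(f-E)_\mu$ has finitely many degenerate zeros for all $E$ and $\mu$. Then $\omega_f(\Gamma)=0$ for every semialgebraic set $\Gamma\subset\CC$ of dimension at most one.
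\end{lemma}

\begin{proof}
The function $f$ has finitely many critical values on $(\CC^*)^d$, and $\omega_f$ has no atoms. So we may assume that $\Gamma$ contains no critical value. Fix $E\in\Gamma$, put $g=f-E$, and let $\mu$ be a minimizer of $g$.

First we check that $1/|g_\mu|$ is integrable. The differential of $g_\mu$ is nonzero at each zero, so \eqref{local} applies, and $|g_\mu|$ is comparable to $|s|+|h(y)|$. The function $h$ is not identically zero, since otherwise $\{s=0\}$ would consist of degenerate zeros. Integration in $s$ gives the bound $C(1+|\log|h(y)||)$. This is locally integrable, because $h$ is a nonzero real analytic function.

We have $\Phi(f-E')\le R_{f-E'}(\mu)$ for all $E'$, with equality at $E'=E$. Average over the circle $|E'-E|=t$ and subtract the value at $E$. By Jensen's formula,
\[
\int\log^+\frac t{|E-\lambda|}\,d\omega_f(\lambda)\le\int\log^+\frac t{|g_\mu|}\,d\theta\le t\int_{|g_\mu|<t}\frac{d\theta}{|g_\mu|}=o(t)\qquad(t\to0).
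\]
The left side is at least $(\log2)\,\omega_f(\{|\lambda-E|\le t/2\})$. So $\omega_f$ has one-dimensional density zero at every point of $\Gamma$. A finite measure gives no mass to a set of $\sigma$-finite length on which this density vanishes \cite[Theorem 6.9]{Mat}. The set $\Gamma$ is a finite union of points and smooth arcs, and the lemma follows.
\end{proof}

\section{Eigenvalue distributions on domains with flat faces}

We can now prove the two theorems stated in the introduction.

\medskip
\begin{proof}[of Theorem \ref{thm:main}]
Cover the set $\mathcal N$ of Proposition \ref{prop:dichotomy} by semialgebraic null sets $\Sigma_1,\Sigma_2,\dots$. By Fubini's theorem, for almost every $f$ each set
\[
\Gamma_j=\{E\in\CC:\ f-E\in\Sigma_j\}
\]
has area zero. Being semialgebraic, it then has dimension at most one. Almost every $f$ is also admissible and satisfies statement 4 of Lemma \ref{lem:count}. Fix $f$ with all these properties. None of them involves $\Omega$.

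By Lemma \ref{lem:curves}, $\omega_f(\Gamma_j)=0$ for all $j$. By Section \ref{sec:ronkin}, $\omega_f$ gives no mass to $\{E:f-E\in\cU\}$. Hence $f-E\notin\mathcal N\cup\cU$ for $\omega_f$-almost every $E$. For such an $E$ and any minimizer $\mu$ of $f-E$, Proposition \ref{prop:dichotomy} shows that $(f-E)_\mu$ is not $n$-balanced for any $n$. If $\Omega$ has a flat face, Theorem \ref{thm:face} gives
\[
\limsup D_L(f-E)<R_{f-E}(\mu)=\Phi(f-E).
\]
This is the first assertion.

Since $\omega_f$ is a probability measure, at least one such $E$ exists. Corollary \ref{cor:criterion} then gives \eqref{moment} for $f$ and for a neighbourhood of $f$. For fixed $\Omega$, the union of these neighbourhoods is open and dense. Finally, the measures $\rho_L$ have uniformly bounded supports. Weak convergence of a subsequence to $\omega_f$ would therefore imply convergence of its second moments, contrary to \eqref{moment}.
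\end{proof}

\begin{proof}[of Theorem \ref{thm:plane}]
Regard $f$ as a map $\TT^2\to\CC$. By Sard's theorem its image contains a regular value. For $E$ in a small disc $\Delta$ around that value, the preimage of $E$ consists of points $p_1(E),\dots,p_k(E)$ that depend real analytically on $E$. Their local degrees $\varepsilon_j=\pm1$ are constant on $\Delta$.

Let $F$ be the set of primitive $n$ such that $f-E$ is $n$-balanced for all $E\in\Delta$. We show that $F$ is finite. Let $n\in F$, and let $C_n\subset\TT^2$ be the $n$-circle through the origin. The local degrees on the $n$-circle through $p_1(E)$ add up to zero. So for each $E\in\Delta$ there is $j$ with $\varepsilon_j=-\varepsilon_1$ and $p_j(E)-p_1(E)\in C_n$. For each $j$ the last condition defines a real analytic subset of $\Delta$. Finitely many such subsets cover $\Delta$, so one index $j=j(n)$ works for all $E\in\Delta$.

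Suppose that $j(n)=j(n')=j$ with $n'\ne\pm n$. Then $p_j-p_1$ takes values in the finite group $C_n\cap C_{n'}$, so it is constant. Differentiating $f(p_j(E))=E=f(p_1(E))$ gives $df(p_j)=df(p_1)$. Hence $\varepsilon_j=\varepsilon_1$, a contradiction. Thus $F$ has at most $2k$ elements.

Now let $\Omega$ have a flat face with normal $n\notin F$. There is $E_0\in\Delta$ such that $f-E_0$ is not $n$-balanced on the unit torus. The potential of $\beta_f$ is $\varphi(E)=R_{f-E}(0)$. Lemma \ref{lem:det} gives $\limsup D_L(f-E)\le\varphi(E)$ for all $E$, and Theorem \ref{thm:face} improves this by a constant $c>0$ near $E_0$. Lemma \ref{lem:moment} and Parseval's identity complete the proof.
\end{proof}

\section{Appendix: interpolation and parameter counts}\label{appendix}

We justify the two facts used throughout Section \ref{sec:generic}.

\begin{lemma}
Suppose that $S\supset\{-d-3,\dots,d+3\}^d$, and let $z^1,\dots,z^k$ be distinct points of $(\CC^*)^d$. If $k\le2d+7$, the map sending $g\in\cV$ to its values at these points is onto. If $k\le d+3$, the map sending $g$ to its $1$-jets at these points is onto.
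\end{lemma}

\begin{proof}
Multiplication by a monomial is invertible on values and on jets. After such a multiplication, $\cV$ contains all polynomials of total degree at most $2d+6$. Choose a linear form $\ell$ that takes distinct values at the given points, and put
\[
P_i=\prod_{j\ne i}\big(\ell-\ell(z^j)\big).
\]
The polynomials $P_i$ have degree $k-1$ and interpolate arbitrary values. The products of $P_i^2$ with affine functions have degree at most $2k-1$. They have zero $1$-jet at $z^j$ for $j\ne i$, and an arbitrary $1$-jet at $z^i$.
\end{proof}

For the counts, represent $(\mu,\theta)$ by $(e^\mu,e^{i\theta})$. The configurations of Section \ref{sec:generic} then range over semialgebraic sets; for instance, \eqref{abel} becomes a monomial equation. Let $\mathcal C$ be such a set, and let $\Sigma\subset\mathcal C\times\cV$ be the semialgebraic set of pairs that satisfy the constraint. The lemma shows that each fibre of $\Sigma$ over $\mathcal C$ has the codimension stated in the count. If this codimension exceeds $\dim\mathcal C$, then $\dim\Sigma<\dim\cV$. The projection of $\Sigma$ to $\cV$ is therefore semialgebraic of dimension less than $\dim\cV$ \cite[Section 2.8]{BCR}.

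\end{document}
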